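\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\epsilon}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{A Short Proof of Global Regularity for the Generalized Navier--Stokes Equations with Slowly Varying Large Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Han and Lei showed that, for a range of $s$, the system
$$\partial_tu+u\cdot\nabla u+D^su+\nabla P=0,\qquad \dv u=0$$
on $\R^n$ has a global smooth solution with the large initial value $(v_0^h,\eps^{-1}v_0^n)(x_h,\eps x_n)$, when the profile $v_0$ is analytic in $x_n$ and small independently of $\eps$. We give a short proof of their theorem in its whole range, which includes the classical Navier--Stokes equations for $n\ge4$. The solution is an explicit series whose $m$-th term has vertical frequencies at most $m\eps$. One bilinear estimate and a scalar differential inequality show that the series converges geometrically, uniformly in time. No continuation argument is needed.
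\end{abstract}

\section{Introduction}
Let $D=\sqrt{-\Delta}$. We study the velocity $u$ and the pressure $P$ governed by the generalized Navier--Stokes equations
\begin{equation}\label{NS}
\left\{
\begin{array}{ll}
\partial_tu+u\cdot\nabla u+D^su+\nabla P=0,\quad & x\in\R^n,\ t>0,\\
\dv u=0, & x\in\R^n,\ t>0,\\
u(0)=u_0^\eps, & x\in\R^n.
\end{array}
\right.
\end{equation}

For $s=2$, global smooth solutions exist when the data are small in a suitable scaling invariant space, such as $\dot H^{1/2}(\R^3)$ (Fujita and Kato \cite{FK}) or $BMO^{-1}$ (Koch and Tataru \cite{KT}). Data that vary slowly in one direction give examples beyond this theory. Write $x=(x_h,x_n)\in\R^{n-1}\times\R$, $u=(u^h,u^n)$ and $D_n=|\partial_n|$. Chemin and Gallagher \cite{CG} treated well-prepared data, whose size stays bounded as the variation slows down. The ill-prepared data
\begin{equation}\label{data}
u_0^\eps(x)=\big(v_0^h(x_h,\eps x_n),\ \eps^{-1}v_0^n(x_h,\eps x_n)\big)
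\end{equation}
have size $\eps^{-1}$, even in $\dot B^{-1}_{\infty,\infty}$. The first result for them required periodicity in $x_h$.

\begin{thm}[Chemin--Gallagher--Paicu \cite{CGP}]
Let $s=2$ and $\alpha>0$. If $\dv v_0=0$, and if $\|e^{\alpha D_3}v_0\|_{B^{7/2}_{2,1}}$ and $\eps$ are small enough in terms of $\alpha$, then the problem \eqref{NS}--\eqref{data}, posed on $\mathbb T^2\times\R$, has a global smooth solution.
\end{thm}

In the whole space the pressure is hard to control at low horizontal frequencies. Paicu and Zhang \cite{PZ} obtained global solutions on $\R^3$ after multiplying \eqref{data} by $\eps^{1/2}$. Chen, Han and Lei \cite[Theorem 1.2]{CHL} (see \cite{HC} for the journal version) reached the full size \eqref{data} on $\R^n$ under a restriction on $s$. The purpose of this paper is to give a simpler proof of their theorem. The norms are defined in Section 2.

\begin{thm}[Chen--Han--Lei]\label{main}
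Let $\alpha,\eps_0>0$, $1\le p<n-1$ and $1\le s<\min\big(n-1,\frac{2(n-1)}p\big)$. There is $\eta>0$ with the following property. If $0<\eps<\eps_0$, $\dv v_0=0$ and
\begin{equation}\label{small}
\|e^{\alpha D_n}v_0\|_{\dot B_{p,1}^{\frac{n-1}p-s,\frac12}\cap\dot B_{p,1}^{\frac{n-1}p+1-s,\frac12}}\le\eta,
\end{equation}
then \eqref{NS}--\eqref{data} has a global smooth solution on $\R^n$.
\end{thm}

\begin{rem}
1) We construct a solution of the Duhamel formulation of \eqref{NS} such that $u$ and $P$ are $C^\infty$ on $(0,\infty)\times\R^n$. It is continuous up to $t=0$ in the space $X$ defined by \eqref{XZ}. As in \cite{CHL}, the statement concerns existence and smoothness, not uniqueness.

2) The range contains $s=2$ for all $n\ge4$, and $1\le s<2$ for $n=3$.

3) Our proof uses neither the condition $p<n-1$ nor the second norm in \eqref{small} of the component $v_0^n$.
\end{rem}

The proofs in \cite{CGP,PZ,CHL} share a scheme that goes back to Chemin \cite{Ch}. One rescales $x_n$, applies to the solution a multiplier $e^{(\alpha-\lambda\theta(t))D_n}$ that depends on the solution itself, and proves product laws for the weighted functions. These laws hold only while $\alpha-\lambda\theta\ge0$. One therefore needs an a priori estimate for the solution, a second one for $\theta$, and a continuation argument joining them. An approximation scheme must then turn the estimates into a solution. In \cite{CHL} the estimates also use Chemin--Lerner spaces and a nine-term paraproduct decomposition. The argument below dispenses with all of these steps.

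\medskip
\noindent{\bf Main ideas of the proof.}

{\bf Step 1.} Splitting the data. Write $u_0^\eps=\sum_{m\ge1}a_m$, where $a_m$ has spectrum in $\{|\xi_n|\le m\eps\}$. The analyticity of $v_0$ is used only to say that $a_m$ is of size $\eta e^{-\alpha m}$.

{\bf Step 2.} A triangular system. With $\PP$ the Leray projector, define $u_m$ by
$$\partial_tu_m+D^su_m=-\sum_{j+l=m}\PP(u_j\cdot\nabla u_l),\qquad u_m(0)=a_m.$$
The right side involves only earlier terms, so each $u_m$ exists for all time. Its spectrum stays in $\{|\xi_n|\le m\eps\}$, so a vertical derivative of $u_m$ costs a factor $m\eps$. This leads to one family of scalar inequalities for the norms of the $u_m$.

{\bf Step 3.} Summation. For two generating functions $F,G\ge0$, these inequalities read
$$\partial_tF+G\le C\,G\,\partial_\rho F.$$
The right side disappears along the characteristic $\rho'=-CG$. The resulting bound holds whatever the sign of $\rho$, so there is nothing to bootstrap. For small $\eta$ it shows that $\sum u_m$ converges geometrically.

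{\bf Step 4.} Smoothness. The same bounds hold for $u_m(t,x+it^{1/s}y)$ with $|y|\le\frac12$, and Cauchy's formula then controls every derivative.

\medskip
Several ingredients come from earlier work. Our norms combine quantities that are estimated separately in \cite{CHL}, including the auxiliary term $\eps v^h$ already present in \cite{CGP}. The characteristic in Step 3 is a scalar form of Chemin's shrinking radius of analyticity. The computation closest to it is the one for a damped model equation in \cite[Section 2]{PZ}. Grading an analytic function by Fourier bands is an old device of Hamiltonian perturbation theory, due to Poincar\'e; see \cite{GL}. For series solutions of the Navier--Stokes equations see Sinai \cite{Si}. Complex translations were used to prove spatial analyticity by Gruji\'c and Kukavica \cite{GK}, and a related weight $e^{t^{1/2}|\xi_h|}$ appears in \cite{CGP}. What we add is the reduction of Theorem \ref{main}, through the grading, to the single estimate \eqref{bil} and the scalar Lemma \ref{sum}.

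Large vertical velocities are also allowed, without analyticity, in the recent work of Fujii \cite{Fu}. There the horizontal velocity must be exponentially small in terms of the vertical one, which is not so for \eqref{data} as $\eps\to0$.

Section 2 introduces the function spaces. Section 3 estimates the terms of the series, and Section 4 sums them. Theorem \ref{main} is proved in Section 5.

\section{Littlewood--Paley decomposition and preliminary lemmas}
Put $d=n-1$ and $q=\max(p,2)$. The condition on $s$ becomes
\begin{equation}\label{range}
1\le s<2d/q.
\end{equation}
Fix an integer $N>\max(s,2)$. Constants implied by $\lesssim$ depend only on $n,p,s$. The spectrum of a distribution is the support of its Fourier transform.

Take a smooth $\varphi$ supported in $[\frac34,\frac83]$ with $\sum_{k\in\Z}\varphi(2^{-k}r)=1$ for $r>0$. Let $\Delta_k^h$ and $\Delta_j^v$ be the multipliers with symbols $\varphi(2^{-k}|\xi_h|)$ and $\varphi(2^{-j}|\xi_n|)$. The norms in \eqref{small} are
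$$\|f\|_{\dot B^{\sigma,\frac12}_{p,1}}=\sum_{k,j\in\Z}2^{k\sigma}2^{j/2}\|\Delta_k^h\Delta_j^vf\|_{L^p(\R^d_{x_h};L^2(\R_{x_n}))}.$$
As usual, an element of a homogeneous space is identified with the sum of its dyadic blocks. These norms serve only for the data. For the solution we use
$$|f|_r=\Big\|\sup_{x_n}|f(\cdot,x_n)|\Big\|_{L^r(\R^d)}.$$
The norms $|\cdot|_r$ are invariant under translations and vertical dilations. They obey H\"older's inequality, and Young's inequality for convolution in $x_h$. Hence the usual convolution proof of Bernstein's inequalities \cite[Lemma 2.1]{BCD} gives
\begin{equation}\label{bern}
\begin{aligned}
&|f|_{r_2}\lesssim R^{\frac d{r_1}-\frac d{r_2}}|f|_{r_1}&&\text{if $|\xi_h|\le R$ on the spectrum and $1\le r_1\le r_2$},\\
&|\partial_nf|_q\lesssim R\,|f|_q&&\text{if $|\xi_n|\le R$ on the spectrum},\\
&|\nabla_h^i\Delta_k^hf|_q\approx2^{ki}|\Delta_k^hf|_q&&\text{for $1\le i\le N$}.
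\end{aligned}
\end{equation}

\begin{defn}
For $\sigma\in\R$ let
$$\|f\|_\sigma=\sum_{k\in\Z}2^{k(\frac dq+\sigma)}|\Delta_k^hf|_q.$$
For $\sigma\le0$, $E^\sigma$ is the space of $f\in\mathcal S'(\R^n)$ with $\|f\|_\sigma<\infty$ and $f=\sum_k\Delta_k^hf$.
\end{defn}

By \eqref{bern}, the sum over $k\le0$ converges uniformly. Thus $E^\sigma$ is a Banach space, and $E^0\subset L^\infty$. The \emph{truncations} $\sum_{|k|\le M}\Delta_k^hf$ converge to $f$ in each norm $\|\cdot\|_\sigma$ that is finite on $f$. Also $\|\nabla_hf\|_\sigma\approx\|f\|_{\sigma+1}$.

The following three lemmas are of a standard kind, and we include their proofs.

\begin{lem}\label{prod}
If $a,b\le0$ and $a+b>-2d/q$, then $\|fg\|_{a+b}\le C_{a,b}\|f\|_a\|g\|_b$ for $f\in E^a$ and $g\in E^b$.
\end{lem}
\begin{proof}
Let $f_k=\Delta_k^hf$ and $g_l=\Delta_l^hg$. It suffices to show that
$$\|f_kg_l\|_{a+b}\le C\,2^{k(\frac dq+a)}|f_k|_q\;2^{l(\frac dq+b)}|g_l|_q,$$
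for then $fg=\sum_{k,l}f_kg_l$ converges absolutely in $E^{a+b}$. By symmetry assume $k\le l$. If $k\le l-3$, then $|\xi_h|\approx2^l$ on the spectrum of $f_kg_l$. The bound follows from $|f_kg_l|_q\lesssim2^{kd/q}|f_k|_q|g_l|_q$ and $2^{la}\le2^{ka}$. If $l-2\le k\le l$, we use \eqref{bern} with $r_1=q/2$ and $r_2=q$:
$$\|f_kg_l\|_{a+b}\lesssim\sum_{i\le l+2}2^{i(\frac{2d}q+a+b)}|f_kg_l|_{q/2}\le C\,2^{l(\frac{2d}q+a+b)}|f_k|_q|g_l|_q.$$
This is again the required bound.
\end{proof}

\begin{lem}\label{conv}
Let $K\in W^{N,1}(\R^n)$ and $K_r=r^{-n}K(\cdot/r)$. Then
\begin{equation}\label{decay}
|K_r*\Delta_k^hf|_q\lesssim\|K\|_{W^{N,1}}(1+2^kr)^{-N}|\Delta_k^hf|_q.
\end{equation}
Moreover, with $\Delta^{-1}$ defined block by block,
\begin{equation}\label{riesz}
\|\nabla\Delta^{-1}f\|_{\sigma+1}+\|\nabla^2\Delta^{-1}f\|_\sigma\lesssim\|f\|_\sigma.
\end{equation}
In particular $\PP=I-\nabla\Delta^{-1}\dv$ is bounded on $E^\sigma$.
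\end{lem}
\begin{proof}
The left side of \eqref{decay} is at most $\|K\|_{L^1}|\Delta_k^hf|_q$. By \eqref{bern} it is also $\lesssim2^{-kN}\|\nabla_h^NK_r\|_{L^1}|\Delta_k^hf|_q$. This proves \eqref{decay}.

Now write $-\Delta^{-1}=\int_0^\infty e^{t\Delta}dt$ and take for $K$ the gradient of the Gaussian. We get
$$|\nabla\Delta^{-1}\Delta_k^hf|_q\lesssim\int_0^\infty\frac{dt}{\sqrt t\,(1+2^k\sqrt t)^N}\,|\Delta_k^hf|_q\lesssim2^{-k}|\Delta_k^hf|_q.$$
This bounds $\nabla\Delta^{-1}$ and $\nabla_h\nabla\Delta^{-1}$. The remaining operator is $\partial_n^2\Delta^{-1}=I-\sum_{i<n}\partial_i^2\Delta^{-1}$.
\end{proof}

\begin{lem}\label{kernel}
The function $|\xi|^s(1+|\xi|^2)^{-N}$ belongs to $\mathcal FL^1$. The kernels $K^y=\mathcal F^{-1}(e^{-|\xi|^s-y\cdot\xi})$, for $y\in\R^n$ with $|y|\le\frac12$, form a bounded subset of $W^{N,1}$.
\end{lem}
\begin{proof}
By scaling, the dyadic piece of the first function on $|\xi|\approx2^k$ has $\mathcal FL^1$ norm $\lesssim\min(2^{ks},2^{k(s-2N)})$, which is summable. Next take $\chi,\psi\in C_c^\infty$ with $\chi=1$ near $0$ and $\psi\chi=\chi$. Then $\psi|\xi|^s\in\mathcal FL^1$, so by the exponential series $e^{-\psi|\xi|^s}$ is the Fourier transform of a finite measure. Write
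$$e^{-|\xi|^s-y\cdot\xi}=\big[(1-\chi)e^{-|\xi|^s-y\cdot\xi}\big]+\big[\chi e^{-y\cdot\xi}\big]e^{-\psi|\xi|^s}.$$
Since $s\ge1$, both brackets are bounded in $\mathcal S$ for $|y|\le\frac12$. The claim follows.
\end{proof}

\section{Estimates for the triangular system}
For a vector field $f=(f^h,f^n)$ put
\begin{equation}\label{XZ}
\|f\|_X=\eps\|f\|_{-s}+\|f^h\|_{1-s},\qquad\|f\|_Z=\eps\|f\|_0+\|f^h\|_1.
\end{equation}
Let $X$ be the Banach space of (possibly complex) fields $f\in E^{-s}$ with $\|f\|_X<\infty$. For $m\ge1$, let $V_m\subset X$ be the closed subspace of divergence free fields with spectrum in $\{|\xi_n|\le m\eps\}$. Set $Q(f,g)=-\PP(f\cdot\nabla g)$.

For $|y|\le\frac12$ and $0\le\tau\le t$, let $S_y(t,\tau)$ be the multiplier with symbol
$$\exp\big(-(t-\tau)|\xi|^s-(t^{1/s}-\tau^{1/s})\,y\cdot\xi\big).$$
The solution will be built from $S_0(t,\tau)=e^{-(t-\tau)D^s}$; the other values of $y$ serve only to prove smoothness. Given $a_m\in V_m$ for $m\ge1$, define $u_m=u_m^y$ recursively by
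\begin{equation}\label{rec}
u_m(t)=S_y(t,0)a_m+\sum_{j+l=m}\int_0^tS_y(t,\tau)\,Q(u_j,u_l)(\tau)\,d\tau.
\end{equation}
Here and below $j,l\ge1$, so the sum is empty when $m=1$.

\begin{lem}\label{key}
Formula \eqref{rec} defines $u_m\in C_b([0,\infty);V_m)$ with $\int_0^\infty\|u_m\|_Z\,dt<\infty$. There is $C_1=C_1(n,p,s)$ such that, for all $m\ge1$ and $t\ge0$,
\begin{equation}\label{keyineq}
\|u_m(t)\|_X+\int_0^t\|u_m\|_Z\,d\tau\le C_1\|a_m\|_X+C_1\sum_{j+l=m}l\int_0^t\|u_j\|_Z\|u_l\|_X\,d\tau.
\end{equation}
\end{lem}

The proof consists of a linear and a bilinear estimate.

\subsection{Estimate of the linear flow}
Let $t>\tau$ and $r=(t-\tau)^{1/s}$. The kernel of $S_y(t,\tau)$ is $(K^{y'})_r$, where $y'=(t^{1/s}-\tau^{1/s})y/r$. Since $s\ge1$, we have $|y'|\le|y|$. So Lemmas \ref{conv} and \ref{kernel} give
$$|\Delta_k^hS_y(t,\tau)f|_q\lesssim\big(1+2^k(t-\tau)^{1/s}\big)^{-N}|\Delta_k^hf|_q.$$
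The factor on the right is at most $1$, and its integral over $t>\tau$ is $\lesssim2^{-ks}$. Summing over $k$, component by component, we obtain
\begin{equation}\label{lin}
\sup_{t\ge\tau}\|S_y(t,\tau)f\|_X+\int_\tau^\infty\|S_y(t,\tau)f\|_Z\,dt\lesssim\|f\|_X.
\end{equation}
The operators $S_y(t,\tau)$ preserve $V_m$ and are strongly continuous there in $(t,\tau)$. Indeed, fields with compact spectrum are dense in $V_m$, and the symbol multiplied by a cutoff is continuous in $(t,\tau)$ with values in $\mathcal FL^1$.

\subsection{Estimate of the nonlinear term}
Let $f\in V_j$ and $g\in V_l$ have finite $Z$ norms. We claim that $Q(f,g)\in V_{j+l}$ and
\begin{equation}\label{bil}
\|Q(f,g)\|_X\lesssim B:=j\|f\|_X\|g\|_Z+l\|f\|_Z\|g\|_X.
\end{equation}
By truncation we may assume that $f$ and $g$ have compact spectra, so that they are smooth. Spectra add under multiplication, so only the inequality needs proof. Let $W=f\cdot\nabla g$. Since $(\PP W)^h=W^h-\nabla_h\Delta^{-1}\dv W$, \eqref{riesz} gives
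$$\|Q(f,g)\|_X\lesssim\eps\|W\|_{-s}+\|W^h\|_{1-s}+\|\dv W\|_{-s}.$$
By \eqref{range}, Lemma \ref{prod} applies to the pairs $(1-s,-1)$, $(1-s,0)$ and $(-s,0)$. By \eqref{bern}, $\partial_n$ costs a factor $j\eps$ on $f$ and $l\eps$ on $g$. From $W=f^h\cdot\nabla_hg+f^n\partial_ng$ we therefore get
\begin{align*}
\eps\|W\|_{-s}&\lesssim\eps\|f^h\|_{1-s}\|\nabla_hg\|_{-1}+l\eps^2\|f^n\|_0\|g\|_{-s}\lesssim B,\\
\|W^h\|_{1-s}&\lesssim\|f^h\|_{1-s}\|\nabla_hg^h\|_0+l\eps\|f^n\|_0\|g^h\|_{1-s}\lesssim B.
\end{align*}
Finally, because $f$ and $g$ are divergence free,
$$\dv W=\sum_{\mu,\nu<n}\partial_\mu f^\nu\,\partial_\nu g^\mu+(\dv_hf^h)(\dv_hg^h)+\partial_nf^h\cdot\nabla_hg^n+\nabla_hf^n\cdot\partial_ng^h.$$
Hence
\begin{align*}
\|\dv W\|_{-s}&\lesssim\|\nabla_hf^h\|_{-s}\|\nabla_hg^h\|_0+j\eps\|f^h\|_{1-s}\|\nabla_hg^n\|_{-1}\\
&\qquad+l\eps\|\nabla_hf^n\|_{-1}\|g^h\|_{1-s}\lesssim B.
\end{align*}
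This proves \eqref{bil}.

\begin{proof}[Proof of Lemma \ref{key}]
We use induction on $m$. By \eqref{bil}, each $Q(u_j,u_l)$ with $j+l=m$ lies in $L^1(0,\infty;V_m)$. Apply \eqref{lin} and Fubini's theorem to \eqref{rec}, and then use \eqref{bil}. The two terms of $B$ give the same sum over $j+l=m$, as one sees by exchanging $j$ and $l$. This yields \eqref{keyineq}. Continuity in time follows by dominated convergence.
\end{proof}

\section{Estimates for the sum of the series}
The factor $l$ in \eqref{keyineq} represents the loss of one vertical derivative. The next lemma shows that its only effect is to lower the rate of exponential decay in $m$, by an amount independent of time. No smallness is assumed.

\begin{lem}\label{sum}
For $m\ge1$ let $A_m\ge0$, and let $X_m\in C_b([0,\infty))$ and $Z_m\in L^1(0,\infty)$ be nonnegative. Suppose that for all $m$ and $t$
\begin{equation}\label{scalar}
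X_m(t)+\int_0^tZ_m\,d\tau\le A_m+C_1\sum_{j+l=m}l\int_0^tZ_jX_l\,d\tau.
\end{equation}
If $\rho_0\in\R$ and $\delta=\sum_me^{m\rho_0}A_m<\infty$, then for all $t\ge0$
$$\sum_{m\ge1}e^{m(\rho_0-C_1\delta)}\Big(X_m(t)+\int_0^tZ_m\,d\tau\Big)\le\delta.$$
\end{lem}
\begin{proof}
Let $Y_m(t)$ be the right side of \eqref{scalar} minus $\int_0^tZ_m\,d\tau$. Then $Y_m$ is absolutely continuous, $Y_m\ge X_m\ge0$, $Y_m(0)=A_m$, and
$$Y_m'+Z_m\le C_1\sum_{j+l=m}l\,Z_jY_l\qquad\text{for a.e. }t.$$
Fix $M$, and for $\rho\in\R$ define the finite sums
$$F(t,\rho)=\sum_{m\le M}e^{m\rho}Y_m(t),\qquad G(t,\rho)=\sum_{m\le M}e^{m\rho}Z_m(t).$$
Multiplying the last inequality by $e^{m\rho}$ and summing gives
\begin{equation}\label{transport}
\partial_tF+G\le C_1G\,\partial_\rho F.
\end{equation}
Let $\rho(t)$ solve
$$\rho(t)=\rho_0-C_1\int_0^tG(\tau,\rho(\tau))\,d\tau.$$
It exists for all $t\ge0$ by Picard iteration: the iterates stay in $(-\infty,\rho_0]$, where $G$ and $\partial_\rho G$ are bounded by an integrable function of time. By \eqref{transport}, $\frac d{dt}F(t,\rho(t))+G(t,\rho(t))\le0$ almost everywhere. Hence
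\begin{equation}\label{energy}
F(t,\rho(t))+\int_0^tG(\tau,\rho(\tau))\,d\tau\le F(0,\rho_0)\le\delta.
\end{equation}
In particular $\rho(t)\ge\rho_0-C_1\delta$ for all $t$. Since $F$ and $G$ are nondecreasing in $\rho$, we may replace $\rho(\cdot)$ by $\rho_0-C_1\delta$ on the left of \eqref{energy}. Now use $Y_m\ge X_m$ and let $M\to\infty$.
\end{proof}

\section{Proof of the main result}

\noindent{\bf Splitting the data.}
Let $\Pi_m$ be the Fourier projection in $x_n$ onto $\{m-1\le|\xi_n|<m\}$. The Cauchy--Schwarz inequality and Plancherel's theorem in the vertical variable give
$$|\Pi_m\Delta_k^h\Delta_i^vv_0|_p\lesssim e^{-\alpha(m-1)}\,2^{i/2}\,\|\Delta_k^h\Delta_i^ve^{\alpha D_n}v_0\|_{L^p(\R^d;L^2(\R))}.$$
Pass from $|\cdot|_p$ to $|\cdot|_q$ by \eqref{bern} and sum over $k,i\in\Z$. By \eqref{small}, the divergence free fields $b_m=\sum_{k,i}\Pi_m\Delta_k^h\Delta_i^vv_0$ satisfy
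$$\|b_m\|_{-s}+\|b_m\|_{1-s}\lesssim\eta e^{-\alpha(m-1)},\qquad\sum_{m\ge1}b_m=v_0.$$
Put $a_m(x)=(b_m^h,\eps^{-1}b_m^n)(x_h,\eps x_n)$. These fields are real, $a_m\in V_m$ and $\sum a_m=u_0^\eps$. By invariance under vertical dilations,
$$\|a_m\|_X\le\eps\|b_m^h\|_{-s}+\|b_m^n\|_{-s}+\|b_m^h\|_{1-s}\lesssim(1+\eps_0)\,\eta\,e^{-\alpha(m-1)}.$$

\medskip
\noindent{\bf Convergence.}
Let $\delta=C_1\sum_me^{\alpha m/2}\|a_m\|_X$. Choose $\eta=\eta(n,p,s,\alpha,\eps_0)$ so small that $C_1\delta\le\alpha/4$. Lemmas \ref{key} and \ref{sum}, with $\rho_0=\alpha/2$, give
\begin{equation}\label{geom}
\|u_m^y(t)\|_X+\int_0^t\|u_m^y\|_Z\,d\tau\le\delta e^{-\alpha m/4}\qquad(t\ge0,\ |y|\le\tfrac12).
\end{equation}
From now on $u_m=u_m^0$. The sum $u=\sum_mu_m$ belongs to $C_b([0,\infty);X)$. It is real and divergence free, and $u(0)=u_0^\eps$.

\medskip
\noindent{\bf Space derivatives.}
We claim that for every multi-index $\beta$ and every $t>0$,
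\begin{equation}\label{cauchy}
\|\partial^\beta u_m(t)\|_X\le\beta!\,\big(2\sqrt n\,t^{-1/s}\big)^{|\beta|}\sup_{|y|\le1/2}\|u_m^y(t)\|_X.
\end{equation}
By \eqref{lin} and \eqref{bil}, $u_m^y(t)\in X$ depends continuously on $(a_1,\dots,a_m)\in V_1\times\dots\times V_m$, uniformly in $y$. By truncation and Fatou's lemma, we may thus assume that $a_1,\dots,a_m$ have compact spectra. Then $u_1,\dots,u_m$ are bounded functions with spectra in a fixed ball, and so are entire in $x$. On such functions the multiplier $e^{-y\cdot\xi}$ is the translation by $iy$, which respects products and commutes with $\nabla$, $\PP$ and $S_0$. Induction in \eqref{rec} therefore gives
$$u_m^y(t,x)=u_m(t,x+it^{1/s}y).$$
Since real translations are isometries of $X$, Cauchy's formula on the polydisc of radius $t^{1/s}/(2\sqrt n)$ gives \eqref{cauchy}.

\medskip
\noindent{\bf Conclusion.}
Let $\mathcal A\subset C_b^\infty(\R^n)$ be the Fr\'echet space of functions that lie in $E^0$ together with all their derivatives. It is an algebra by Lemma \ref{prod}. The operators $\PP$ and $D^s$ act continuously on it by Lemmas \ref{conv} and \ref{kernel}. Since $\eps\|f\|_0\lesssim\|f\|_X+\|\nabla_h^Nf\|_X$, the bounds \eqref{geom} and \eqref{cauchy} show that $\sum u_m(t)$ converges absolutely in $\mathcal A$, locally uniformly for $t>0$.

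It follows that $Q(u,u)=\sum_{j,l}Q(u_j,u_l)$ for $t>0$. By \eqref{bil} and \eqref{geom}, this series also converges absolutely in $L^1(0,\infty;X)$. Summing \eqref{rec} over $m$, we find
$$u(t)=e^{-tD^s}u_0^\eps+\int_0^te^{-(t-\tau)D^s}Q(u,u)(\tau)\,d\tau.$$
Thus $\partial_tu=-D^su+Q(u,u)$ for $t>0$. The right side is locally bounded in $\mathcal A$, so $u$ is continuous with values in $\mathcal A$. Repeated use of the same equation gives $u\in C^\infty((0,\infty);\mathcal A)$. Finally, $(I-\PP)(u\cdot\nabla u)$ is smooth and curl free, so it equals $-\nabla P$ for some $P\in C^\infty((0,\infty)\times\R^n)$. The pair $(u,P)$ is a global smooth solution of \eqref{NS}--\eqref{data}, and Theorem \ref{main} is proved. \qed

\begin{thebibliography}{99}

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin,
\textit{Fourier Analysis and Nonlinear Partial Differential Equations},
Grundlehren Math. Wiss. 343, Springer (2011).

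\bibitem{Ch} J.-Y. Chemin,
\textit{Le syst\`eme de Navier--Stokes incompressible soixante dix ans apr\`es Jean Leray},
S\'emin. Congr., 9, 99--123 (2004).

\bibitem{CG} J.-Y. Chemin and I. Gallagher,
\textit{Large, global solutions to the Navier--Stokes equations, slowly varying in one direction},
Trans. Amer. Math. Soc., 362, 2859--2873 (2010).

\bibitem{CGP} J.-Y. Chemin, I. Gallagher and M. Paicu,
\textit{Global regularity for some classes of large solutions to the Navier--Stokes equations},
Ann. of Math., 173, 983--1012 (2011).

\bibitem{CHL} Y. Chen, B. Han and Z. Lei,
\textit{Global regularity to the Navier--Stokes equations for a class of large initial data},
arXiv:1503.05659 (2015).

\bibitem{Fu} M. Fujii,
\textit{Global solutions to the Navier--Stokes equations with large vertical velocities in $\dot B^{-1}_{\infty,\sigma}(\R^3)$},
arXiv:2607.04918 (2026).

\bibitem{FK} H. Fujita and T. Kato,
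\textit{On the Navier--Stokes initial value problem I},
Arch. Rational Mech. Anal., 16, 269--315 (1964).

\bibitem{GL} A. Giorgilli and U. Locatelli,
\textit{Kolmogorov theorem and classical perturbation theory},
Z. Angew. Math. Phys., 48, 220--261 (1997).

\bibitem{GK} Z. Gruji\'c and I. Kukavica,
\textit{Space analyticity for the Navier--Stokes and related equations with initial data in $L^p$},
J. Funct. Anal., 152, 447--466 (1998).

\bibitem{HC} B. Han and Y. Chen,
\textit{Global regularity to the Navier--Stokes equations for a class of large initial data},
Math. Model. Anal., 23, 262--286 (2018).

\bibitem{KT} H. Koch and D. Tataru,
\textit{Well-posedness for the Navier--Stokes equations},
Adv. Math., 157, 22--35 (2001).

\bibitem{PZ} M. Paicu and Z. Zhang,
\textit{Global regularity for the Navier--Stokes equations with some classes of large initial data},
Anal. PDE, 4, 95--113 (2011). Section numbers refer to arXiv:0903.5194.

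\bibitem{Si} Ya. G. Sinai,
\textit{Power series for solutions of the 3D-Navier--Stokes system on $\R^3$},
J. Stat. Phys., 121, 779--803 (2005).

\end{thebibliography}
\end{document}
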